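\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\QED}{\mbox{\rule[-.5pt]{4pt}{7.5pt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Isoperimetric problems for leaky loops \\ beyond the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\small Among planar loops $\Gamma$ of length $L$, the circle is known to maximize the lowest eigenvalue of $-\Delta-\alpha\delta(x-\Gamma)$, $\alpha>0$. We prove that it is also the unique minimizer of the regularized heat trace, for every time and every coupling. We then ask for which $N$ it maximizes the sum of the first $N$ eigenvalues. For convex loops and large $\alpha L$ we find the sharp answer: the property holds up to $N=(1+o(1))\,\alpha L/(2\pi\sqrt{\ln \alpha L})$, and beyond this value a stadium does better. We also show that the corresponding inequality for Riesz means fails in every order.}
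\end{quote}

\section{Introduction}

Once a symmetric shape is known to optimize the bottom of a spectrum, one wants to know how much of the remaining spectrum it optimizes. A classical instance is Luttinger's extension \cite{Lu} of the Faber--Krahn inequality to the trace of the heat semigroup. Sums of eigenvalues are more delicate; see \cite{La} for asymptotic results on the Dirichlet Laplacian in convex domains.

We study both quantities for the leaky loop Hamiltonian in $L^2(\R^2)$,
\begin{equation}\label{formal}
H_{\alpha,\Gamma}=-\Delta-\alpha\delta(x-\Gamma),\qquad \alpha>0,
\end{equation}
where $\Gamma$ is a closed curve of a given length $L$. Exner \cite{Ex} proved that the circle is a local maximizer of the ground state energy and conjectured that it is the global one. The conjecture was settled by Exner, Harrell and Loss \cite{EHL} by means of a mean-chord inequality which goes back to L\"uk\H{o} \cite{Lk}; see also \cite{ACFGH}. Related problems have since been studied for open arcs \cite{Lo}, loops in $\R^3$ \cite{BFKLR}, soft rings \cite{EL} and closed surfaces \cite{EF}. All these optimization results concern the bottom of the spectrum. The higher eigenvalues are described by the strong coupling asymptotics of \cite{EY}, but there both the smooth curve and the index are fixed, so that one cannot optimize over $\Gamma$.

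Our first result is that the circle minimizes the heat trace at all times. The ground state inequality of \cite{EHL} is its large time limit. This suggests a stronger claim, namely that the circle maximizes the sum of the first $N$ eigenvalues, the energy of $N$ noninteracting fermions, for every $N$. Our second result shows that this claim is false and determines, for convex loops, the asymptotically exact range of $N$ in which it is true.

The threshold comes from tunneling. Two parallel pieces of the loop split the transverse energy level in two. The mean of the two levels lies slightly higher than the original one, which raises the energy. On the other hand, particles can move to the lower level. The second effect prevails only when the particle density is low, and the loop must be exponentially long for the first one to outweigh the attraction due to bending.

We state the results in Sec.~\ref{main}. In Sec.~\ref{bs} we express the spectral quantities through the chords of $\Gamma$, and in Sec.~\ref{geom} we derive the chord estimates we need. The heat trace is treated in Sec.~\ref{heat} and the eigenvalue sums in Secs.~\ref{neg} and \ref{pos}.

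\section{Formulation and the main results}\label{main}

By a \emph{loop} of length $L$ we mean a Lipschitz map $\Gamma:\R/L\Z\to\R^2$ with $|\dot\Gamma|=1$ a.e.\ such that, for some constant $C_\Gamma$,
\begin{equation}\label{reg}
|\{s:\ |\Gamma(s)-z|\le \varrho\}|\le C_\Gamma\,\varrho\qquad (z\in\R^2,\ \varrho>0).
\end{equation}
Every piecewise $C^1$ closed curve qualifies; corners, cusps and self-intersections are allowed. A loop is \emph{convex} if it runs once along the boundary of a convex body, and then (\ref{reg}) holds with $C_\Gamma=2\pi$. A \emph{stadium} consists of two parallel segments joined by semicircles. We write $\CC$ for a circle of length $L$.

The operator (\ref{formal}) is defined by the form
$$
\hh[\psi]=\|\nabla\psi\|^2-\alpha\int_0^L|\psi(\Gamma(s))|^2\,\D s,\qquad \psi\in W^{1,2}(\R^2).
$$
By (\ref{reg}) the arc length measure is in the generalized Kato class, so the form is closed and bounded below, and the essential spectrum is $[0,\infty)$; see \cite{BEKS}. Let $\epsilon_1\le\epsilon_2\le\dots\le0$ be the min-max values, that is, the negative eigenvalues followed by zeros. Put
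$$
Z_\Gamma(t):=\Tr\big(\e^{-tH_{\alpha,\Gamma}}-\e^{t\Delta}\big),\qquad
E_N(\Gamma):=\sum_{j=1}^N\epsilon_j(\Gamma).
$$

\begin{theorem}\label{thmZ}
For all $\alpha,L,t>0$ and every loop of length $L$ we have $Z_\Gamma(t)\ge Z_\CC(t)$, with equality only if $\Gamma$ is a circle.
\end{theorem}

\begin{theorem}\label{thmE}
For each $\eta\in(0,1)$ there is $A_\eta$ such that the following holds whenever $\alpha L\ge A_\eta$. Let
$$
N_*:=\frac{\alpha L}{2\pi\sqrt{\ln(\alpha L)}}\,.
$$
(a) If $1\le N\le(1-\eta)N_*$, then $E_N(\Gamma)<E_N(\CC)$ for every convex loop of length $L$ other than a circle. \\[.2em]
(b) If $N\ge(1+\eta)N_*$, then $E_N(\Gamma)>E_N(\CC)$ for some stadium of length $L$.
\end{theorem}

One cannot repair (b) by passing to Riesz means of a higher order,
$$
F_\gamma(\Gamma,\lambda):=\sum_{\epsilon_j<-\lambda}(-\epsilon_j-\lambda)^\gamma .
$$

\begin{theorem}\label{thmR}
Let $\alpha>0$, $\gamma\ge0$ and $0\le\lambda<\alpha^2/4$. For all sufficiently large $L$ there is a stadium of length $L$ with $F_\gamma(\Gamma,\lambda)<F_\gamma(\CC,\lambda)$.
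\end{theorem}

Unless a dependence is indicated, $c$ and $C$ are positive absolute constants which may change from line to line, and so are the constants implied in $\lesssim$, $\asymp$ and $\OO$. Integrals in $s$ run over $[0,L]$ and those in $u$ over $[-L/2,L/2]$. The chords of $\Gamma$ and $\CC$ are denoted by
$$
r=r(s,u):=|\Gamma(s+u)-\Gamma(s)|,\qquad r_0=r_0(u):=\frac L\pi\Big|\sin\frac{\pi u}L\Big|.
$$

\section{Birman--Schwinger reformulation}\label{bs}

Let $p_t(r)=(4\pi t)^{-1}\e^{-r^2/4t}$ and
$$
g_\lambda(r)=\int_0^\infty\e^{-\lambda t}p_t(r)\,\D t=\frac1{2\pi}K_0(\sqrt\lambda\,r).
$$
Denote by $R_{\nu,\mu}:L^2(\mu)\to L^2(\nu)$ the operator with the kernel $g_\lambda(|z-z'|)$, where each measure is either the Lebesgue measure $\D z$ or the arc length $\D s$. By \cite{BEKS}, a number $-\lambda<0$ is an eigenvalue of $H_{\alpha,\Gamma}$ if and only if $1$ is an eigenvalue of $\alpha R_{\D s,\D s}$, and for large $\lambda$
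\begin{equation}\label{res}
(H_{\alpha,\Gamma}+\lambda)^{-1}=(-\Delta+\lambda)^{-1}+\sum_{n\ge1}\alpha^nR_{\D z,\D s}R_{\D s,\D s}^{\,n-1}R_{\D s,\D z}.
\end{equation}

\subsection{The heat trace}

\begin{proposition}\label{dyson}
The operator $\KK(t)=\e^{-tH_{\alpha,\Gamma}}-\e^{t\Delta}$ is of trace class, and
\begin{equation}\label{Z}
Z_\Gamma(t)=\sum_{n\ge1}\alpha^n\int_{t_0+\dots+t_n=t}\int_{[0,L]^n}\prod_{i=1}^np_{t_i'}\big(|\Gamma(s_{i+1})-\Gamma(s_i)|\big)\,\D^ns\,\D^nt,
\end{equation}
where $t_i>0$, $s_{n+1}=s_1$, $t_i'=t_i$ for $i<n$, and $t'_n=t_n+t_0$. Moreover, $t^{-1}\ln Z_\Gamma(t)\to-\epsilon_1$ as $t\to\infty$ through even integers.
\end{proposition}
{\sl Proof:} In this proof $C$ depends on $\Gamma$. With $z_0=z$, $z_{n+1}=z'$ and $z_i=\Gamma(s_i)$ otherwise, put
$$
\KK_n(t;z,z')=\int_{t_0+\dots+t_n=t}\int_{[0,L]^n}\prod_{i=0}^np_{t_i}(|z_{i+1}-z_i|)\,\D^ns\,\D^nt .
$$
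By (\ref{reg}) we have $\int p_t(|z-\Gamma(s)|)\,\D s\le Ct^{-1/2}$. Successive integration and the Schur test give $\|\KK_n(t)\|\le(C\sqrt t)^n/\sqrt{n!}$. Thus $\sum_{n\ge1}\alpha^n\KK_n(t)$ is weakly continuous and exponentially bounded in $t$. Its Laplace transform is the series in (\ref{res}), so it equals $\KK(t)$.

Let $\varrho(z)$ be the distance from $z$ to the curve. The first factor of the product is at most $2\e^{-\varrho(z)^2/8t}p_{2t_0}$, and similarly for the last one. We bound the factor with the largest $t_i$ by $(n+1)/(4\pi t)$ and integrate the others successively, starting from it. This gives
$$
0\le\KK_n(t;z,z')\le\frac{(C\sqrt t)^n}{t\sqrt{n!}}\;\e^{-(\varrho(z)^2+\varrho(z')^2)/8t},\qquad n\ge1 .
$$
Hence $\KK(t)\e^{|z|}$ is Hilbert--Schmidt, as is $\e^{-|z|}\e^{t\Delta}$. The identity
$$
\KK(2t)=\KK(t)^2+\KK(t)\e^{t\Delta}+\e^{t\Delta}\KK(t)
$$
holds pointwise for the kernels by the semigroup property of $p_t$. It shows that $\KK(2t)$ is of trace class and that its trace is the integral of the kernel over the diagonal. Integration in $z$ yields (\ref{Z}).

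Since the kernels are nonnegative, the same identity gives $Z_\Gamma(2t)\ge\|\KK(t)\|^2\ge(\e^{-t\epsilon_1}-1)^2$. For integer $t$, telescoping gives $Z_\Gamma(t)\le t\,\e^{-t\epsilon_1}\|\KK(1)\|_1$, where $\|\cdot\|_1$ is the trace norm. The last claim follows. \QED

\subsection{The circle}

Since $\epsilon_j(\alpha,\Gamma)=(\alpha/2)^2\epsilon_j(2,\frac\alpha2\Gamma)$, \emph{we put $\alpha=2$ from now on}, except in Secs.~\ref{heat} and \ref{concl}. Let $R=L/2\pi$ and $\xi_n=n/R$.

For the circle, the interaction has rank one in the subspace of angular momentum $n$. This subspace therefore contains at most one negative eigenvalue $-\lambda_n$, and we put $\lambda_n=0$ if there is none. The numbers $\lambda_n=\lambda_{-n}$ do not increase with $|n|$. They vanish for $|n|\ge R$, because a function equal to $\e^{in\varphi}$ on the circle has Dirichlet integral at least $4\pi|n|$. For $R>1$ the trial function $\e^{in\varphi}\exp(-R\,|\ln(|z|/R)|)$ gives
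\begin{equation}\label{low}
\lambda_n\ge(1-\xi_n^2)(1-R^{-2}).
\end{equation}

The function $G_\lambda(v):=g_\lambda(\sqrt v)$ is decreasing and convex. Its integral representation shows that
\begin{equation}\label{G}
|G^{(j)}_\lambda(r^2)|\lesssim r^{-2j}\e^{-r/4}\quad(j=1,2,\ \lambda\ge\tfrac14),\qquad
|G_\lambda'(r^2)|\gtrsim1\quad(r,\lambda\le2).
\end{equation}
Moreover, the sign of $p_t(r)-p_t(r')$ does not depend on $t$. Hence for $\lambda\ge\frac12$
\begin{equation}\label{dom}
\int_0^\infty(1+t)\,\e^{-\lambda t}\,|p_t(r)-p_t(r')|\,\D t\lesssim|g_{1/4}(r)-g_{1/4}(r')| .
\end{equation}
As $r_0\ge2|u|/\pi$ and $0\le u^2-r_0^2\lesssim u^4/L^2$, the bound (\ref{G}) implies
\begin{equation}\label{line}
0\le\int\big(g_\lambda(r_0)-g_\lambda(|u|)\big)\,\D u\lesssim L^{-2},\qquad\lambda\ge\tfrac14 .
\end{equation}

Let $L$ be large and $|\xi_n|\le\frac12$, so that $\lambda_n\ge\frac12$. The eigenvalue condition reads
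\begin{equation}\label{ev}
\int g_{\lambda_n}(r_0)\,\e^{i\xi_nu}\,\D u=\tfrac12 .
\end{equation}
We compare it with $\int_\R g_\lambda(|u|)\e^{i\xi u}\D u=\frac12(\lambda+\xi^2)^{-1/2}$. We do the same for the convolution $g_\lambda*g_\lambda=-\partial_\lambda g_\lambda$ in $\R^2$. By (\ref{dom}) and (\ref{line}) we obtain
\begin{gather}
\lambda_n=1-\xi_n^2+\OO(L^{-2}),\label{lam}\\
\sigma_n:=\int(g_{\lambda_n}*g_{\lambda_n})(r_0)\cos\xi_nu\;\D u=\tfrac14+\OO(L^{-2}).\label{sig}
\end{gather}
In particular, for $N=2m+1$ with $k:=\pi N/L\le\frac12$,
\begin{equation}\label{EC}
E_N(\CC)+N=\sum_{|n|\le m}(1-\lambda_n)=\tfrac13Nk^2+\OO(k/L).
\end{equation}
For these $n$ we have $|\xi_n|<k$ and $|1-\lambda_n|\lesssim k^2$, since $k\ge\pi/L$.

\subsection{Trial states for a general loop}

We keep the numbers $\lambda_n$ of the circle and define, for $|n|\le m$,
$$
e_n(s)=L^{-1/2}\e^{i\xi_ns},\qquad \psi_n(z)=\int g_{\lambda_n}(|z-\Gamma(s)|)\,e_n(s)\,\D s .
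$$
Let $P$ be the orthogonal projection onto the span of the $\psi_n$. For a nonnegative trace class operator $\rho$ we write $\EE(\rho)=\Tr(H_{2,\Gamma}+1)\rho$, understood in the form sense. Finally, put
\begin{gather*}
V_\lambda(s,u)=g_\lambda(r)-g_\lambda(r_0),\qquad M=\iint(1+u^2)\,|V_{1/4}|\,\D s\,\D u,\\
\beta_n[\theta]=\iint\theta(\Gamma(s))\,V_{\lambda_n}(s,u)\cos\xi_nu\;\D s\,\D u .
\end{gather*}

\begin{lemma}\label{trial}
Let $N=2m+1$, and let $k$ and $kM$ be smaller than a suitable absolute constant. Then
\begin{equation}\label{glob}
E_N(\Gamma)\le E_N(\CC)-\sum_n\frac{\beta_n[1]}{L\sigma_n}+Ck^2M^2 .
\end{equation}
Let further $\chi:\R^2\to[0,1]$ be Lipschitz, $\theta=\chi^2$ and $\theta_n=(\psi_n,\theta\psi_n)/\sigma_n$. Then
\begin{align}
\Tr\chi P\chi&=\sum_n\theta_n+\OO(kM),\label{loc1}\\
\EE(\chi P\chi)&\le\sum_n\Big[(1-\lambda_n)\theta_n-\frac{\beta_n[\theta]}{L\sigma_n}+8\|\psi_n\nabla\chi\|^2\Big]+C(k^3M+k^2M^2).\label{loc2}
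\end{align}
\end{lemma}
{\sl Proof:} Note that $L$ is large because $k$ is small. By (\ref{ev}),
$$
\psi_n\circ\Gamma=\tfrac12e_n+f_n,\qquad f_n(s)=e_n(s)\int V_{\lambda_n}(s,u)\,\e^{i\xi_nu}\,\D u .
$$
The function $\psi_n\in W^{1,2}$ is the weak solution of $(-\Delta+\lambda_n)\psi_n=e_n\D s$. Hence $\hh(\phi,\psi_n)=-\lambda_n(\phi,\psi_n)-2(\phi\circ\Gamma,f_n)$ for all $\phi\in W^{1,2}$. Introduce the matrices
$$
S^\theta_{jn}=(\theta\psi_j,\psi_n),\quad B_{jn}=((\theta\circ\Gamma)e_j,f_n),\quad Y_{jn}=((\theta\circ\Gamma)f_j,f_n),
$$
and $\Lambda=\mathrm{diag}(1-\lambda_n)$. The matrix with the entries $(\hh+1)(\theta\psi_j,\psi_n)$ is then $S^\theta\Lambda-B-2Y$. Here $Y\ge0$ and $\re B_{nn}=\beta_n[\theta]/L$.

Let $S=S^1$ be the Gram matrix. For the circle it equals $S_0=\mathrm{diag}(\sigma_n)$. The difference $S-S_0$ is the integral, over $s,u$ and $t,t'>0$, of $p_{t+t'}(r)-p_{t+t'}(r_0)$ times the rank one matrix
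$$
\Big(\overline{e_j(s)}\,\e^{-\lambda_jt}\;e_n(s+u)\,\e^{-\lambda_nt'}\Big)_{j,n},
$$
whose trace norm is at most $(N/L)\,\e^{-(t+t')/2}$. The matrix $B$ has a similar representation with a single time variable. By (\ref{dom}),
$$
\|S-S_0\|_1+\|B\|_1\lesssim kM .
$$
Thus $\frac18\le S\le1$, $\ 0\le S^\theta\le1$ and $\|S^{-1}-S_0^{-1}\|_1\lesssim kM$. Since $\Tr\chi P\chi=\Tr S^{-1}S^\theta$, we get (\ref{loc1}).

The IMS formula $\hh[\chi\phi]=\re\hh(\theta\phi,\phi)+\|\phi\nabla\chi\|^2$, summed over an orthonormal basis of the range of $P$, gives
$$
\EE(\chi P\chi)\le\re\Tr S^{-1}(S^\theta\Lambda-B)+8\sum_n\|\psi_n\nabla\chi\|^2 .
$$
Replacing $S^{-1}$ by $S_0^{-1}$ we obtain (\ref{loc2}). If $\chi=1$, the term $\Tr S^{-1}S\Lambda$ equals $E_N(\CC)+N$ exactly, and only the term with $B$ needs the replacement. As $P$ has rank $N$, we have $E_N(\Gamma)+N\le\EE(P)$, and (\ref{glob}) follows. \QED

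\section{Mean-chord inequalities}\label{geom}

Put
$$
W(s,u)=r_0^2-r^2,\qquad Q(u)=\int W(s,u)\,\D s .
$$
Part (i) below is the known inequality of \cite{Lk,ACFGH,EHL}. We repeat its Fourier proof because we need the quantitative information in (ii).

\begin{proposition}\label{chord}
(i) If $\Gamma$ is not a circle, then $Q(u)>0$ for $0<|u|\le L/2$. \\[.2em]
(ii) Let $L\ge4$ and $q:=Q(1)$. Then $Q(u)\gtrsim q$ for $1\le|u|\le2$, and for all $|u|\le L/2$
\begin{gather*}
Q(u)\lesssim u^2(1+u^2)\,q,\qquad \int W^2\,\D s\lesssim u^4(1+u^2)\,q,\\
\int|W|\,\D s\lesssim u^2(1+u^2)\big(q+\sqrt{q/L}\big).
\end{gather*}
\end{proposition}
{\sl Proof:} Regard the tangent as a complex function, $T=\dot\Gamma=\sum_{j\ne0}T_j\e^{2\pi ijs/L}$, with $\sum|T_j|^2=1$. For $v=\pi|u|/L\in(0,\frac\pi2]$ the Parseval relation gives
$$
Q(u)=L\,r_0^2\sum_{|j|\ge2}|T_j|^2\Big(1-\frac{\sin^2jv}{j^2\sin^2v}\Big).
$$
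For $j\ge2$ the bracket equals $2j^{-2}\sum_{l,l'=1}^j\sin^2(l-l')v$, so it is $\lesssim\min(1,j^2v^2)$. The reverse bound also holds. If $jv\le\pi$ we keep the terms with $|l-l'|\le j/2$, and if $jv\ge\pi$ we use $j\sin v\ge2$. Therefore
\begin{equation}\label{Q}
Q(u)\asymp Lu^2\sum_{|j|\ge2}|T_j|^2\min(1,j^2u^2/L^2),
\end{equation}
which gives the two bounds on $Q$ in (ii).

Let $\varsigma=\sum_{|j|\ge2}|T_j|^2$. The identity $|T|^2=1$ implies $\sum_jT_{j+2}\overline{T_j}=0$, hence $|T_1T_{-1}|\le2\sqrt\varsigma$. After a reflection we may assume $|T_{-1}|\le|T_1|$, and then $|T_{-1}|^2\le16\,\varsigma$. In particular $\varsigma=0$ only for a circle, which proves (i).

Now put $\hat T(s)=\e^{-2\pi is/L}T(s)$. By (\ref{Q}) and the bound on $T_{-1}$,
$$
\int|\hat T(s+y)-\hat T(s)|^2\,\D s=4L\sum_j|T_j|^2\sin^2\frac{\pi(j-1)y}L\lesssim(1+y^2)\,q .
$$
Let $\omega(s,u)\le4$ be the mean of $|\hat T(s_1)-\hat T(s_2)|^2$ over $s_1,s_2$ between $s$ and $s+u$. Then $\int\omega\,\D s\lesssim(1+u^2)q$. We have
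\begin{equation}\label{bend}
u^2-r^2=\frac12\int_s^{s+u}\!\!\int_s^{s+u}|T(s_1)-T(s_2)|^2\,\D s_1\D s_2 .
\end{equation}
The number $|T(s_1)-T(s_2)|$ differs by at most $|\hat T(s_1)-\hat T(s_2)|$ from its value for the circle, and that value is at most $2\pi|u|/L$. Thus $|W|\lesssim u^2(\omega+|u|L^{-1}\sqrt\omega)$. The remaining two bounds follow from $\omega\le4$ and the Schwarz inequality. \QED \vspace{.5em}

This settles the problem of eigenvalue sums for loops which do not come too close to themselves.

\begin{proposition}\label{fat}
For each $A\ge1$ there is $k_A>0$ with the following property. Suppose that $q\le A$ and that
\begin{equation}\label{sep}
|u|\le A\,(r+r^4)
\end{equation}
for all $s$ and $|u|\le L/2$. Then $E_N(\Gamma)\le E_N(\CC)-ckq$ for all odd $N$ with $k=\pi N/L\le k_A$.
\end{proposition}
{\sl Proof:} By (\ref{G}) and (\ref{sep}), on the interval between $r^2$ and $r_0^2$ we have
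\begin{equation}\label{G2}
|G_\lambda^{(j)}|\le C_A|u|^{-2j}\exp(-c_A|u|^{1/4}),\qquad j=1,2 .
\end{equation}
Proposition~\ref{chord} then gives $M\le C_A(q+\sqrt{q/L})$. Hence $M^2\le C_Aq$, and Lemma~\ref{trial} applies for small $k$. Convexity of $G_\lambda$, Taylor's formula and Proposition~\ref{chord} yield
$$
0\le|G_\lambda'(r_0^2)|\,Q(u)\le\int V_\lambda(s,u)\,\D s\le C_A(1+u^2)\exp(-c_A|u|^{1/4})\,q .
$$
Using $\cos\xi_nu\ge1-k^2u^2$, and the lower bound on $1\le u\le2$, we get $\beta_n[1]\ge(c-C_Ak^2)q$. Now (\ref{glob}) gives $E_N(\Gamma)\le E_N(\CC)-ckq+C_Ak^2q$. \QED

\section{Proof of Theorem~\ref{thmZ}}\label{heat}

We extend the convexity argument of \cite{Ex} from a single chord to a closed chain of chords. The inner integral in (\ref{Z}) does not change if all the $s_i$ are shifted by the same $s$, so we may average over this shift. Let $u_i\in[-L/2,L/2]$ represent $s_{i+1}-s_i$ modulo $L$. By Jensen's inequality,
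$$
\frac1L\int\prod_{i=1}^np_{t_i'}\big(r(s+s_i,u_i)\big)\,\D s\ \ge\ \exp\Big(\sum_{i=1}^n\frac{Q(u_i)}{4Lt_i'}\Big)\prod_{i=1}^np_{t_i'}\big(r_0(u_i)\big).
$$
By Proposition~\ref{chord}(i), each coefficient of the series (\ref{Z}) is therefore at least as large as for the circle. For $n\ge2$ it is strictly larger unless $\Gamma$ is a circle. \QED

\section{Proof of Theorems~\ref{thmE}(b) and \ref{thmR}}\label{neg}

Two parallel wires at distance $d$ lead to the transverse operator
\begin{equation}\label{transv}
-\partial_y^2-2\delta(y-a)-2\delta(y+b),\qquad a+b=d .
\end{equation}
Its negative eigenvalues are $-\kappa_\pm^2$, where $\kappa_\pm=1\pm\e^{-\kappa_\pm d}$; the one with the minus sign exists only for $d>1$. Iterating this equation we find
\begin{equation}\label{kappa}
\kappa_\pm^2=1\pm2\e^{-d}+(1-2d)\,\e^{-2d}+\OO(d^2\e^{-3d}),\qquad d\to\infty .
\end{equation}

Let $\Gamma_d$ be the stadium of length $L$ and width $d\ge2$. Its straight parts have length $\ell<L/2$. Imposing Neumann conditions on the two lines which cut off the semicircles lowers the operator. In the strip between the lines the variables separate, and the negative eigenvalues are among the numbers $(\pi j/\ell)^2-\kappa_\pm^2$, $j\ge0$. The operator in each half-plane is the even part of the operator for a circle of radius $d/2$. It has at most $d+1$ negative eigenvalues. They are bounded below by $-C$, since $\|R_{\D s,\D s}\|\lesssim\lambda^{-1/2}$ for convex loops by (\ref{reg}). Comparing the sums over $j$ with integrals, we obtain for $\lambda\ge0$
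\begin{equation}\label{stad}
F_\gamma(\Gamma_d,\lambda)\le\frac{c_\gamma L}{2\pi}\sum_\pm(\kappa_\pm^2-\lambda)_+^{\gamma+1/2}+C_\gamma d,\qquad c_\gamma:=\int_0^1(1-\xi^2)^\gamma\,\D\xi .
\end{equation}

\noindent{\sl Proof of Theorem~\ref{thmR}:} By (\ref{low}),
$$
\liminf_{L\to\infty}L^{-1}F_\gamma(\CC,\lambda)\ge\frac{c_\gamma}{\pi}(1-\lambda)^{\gamma+1/2}.
$$
By (\ref{kappa}),
$$
\sum_\pm(\kappa_\pm^2-\lambda)^{\gamma+1/2}-2(1-\lambda)^{\gamma+1/2}=-(4\gamma+2)(1-\lambda)^{\gamma-1/2}d\,\e^{-2d}+\OO_{\gamma,\lambda}(\e^{-2d}).
$$
Fix $d$ so large that this is negative, and let $L\to\infty$ in (\ref{stad}). \QED \vspace{.5em}

\noindent{\sl Proof of Theorem~\ref{thmE}(b):} Put $k=\min(1,\pi N/L)$ and $\lambda=1-k^2$. For large $L$ the hypothesis gives $k^2\ge(1+\eta)^2/\ln2L$. Summing (\ref{low}) over the $\min(N,\lfloor L/\pi\rfloor)$ integers nearest to zero, we get
$$
-E_N(\CC)\ge\lambda N+\frac{2L}{3\pi}k^3-C .
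$$
On the other hand, $-E_N(\Gamma_d)\le\lambda N+F_1(\Gamma_d,\lambda)$. Thus by (\ref{stad})
$$
E_N(\Gamma_d)-E_N(\CC)\ge\frac L{3\pi}\Big[2k^3-\sum_\pm(k^2+\kappa_\pm^2-1)_+^{3/2}\Big]-Cd .
$$
Choose $d=\max\{d_\eta,(1+\eta)/(2k^2)\}$ with a large constant $d_\eta$. Then $\e^{-d}/k^2\le2d\,\e^{-d}$ is small. By Taylor's formula and (\ref{kappa}), the square bracket equals
$$
\frac{3\e^{-2d}}{k}\Big(2k^2d\,(1+o(1))-1+o(1)\Big),
$$
where $o(1)\to0$ as $d_\eta\to\infty$, uniformly in $k$. For a suitable $d_\eta$ the bracket is therefore at least $\eta\,\e^{-2d}$. For large $L$ we have $2d\le(1+\eta)^{-1}\ln2L$. So the stadium exists, $L\e^{-2d}\gtrsim L^{\eta/(1+\eta)}$ and $d\lesssim\ln L$. Hence $E_N(\Gamma_d)>E_N(\CC)$ for large $L$, uniformly in $N$. \QED

\section{Proof of Theorem~\ref{thmE}(a)}\label{pos}

For even $N$ we have $2E_N\le E_{N-1}+E_{N+1}$, with equality for the circle. It therefore suffices to treat odd $N\le(1-\eta)N_*+1$.

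A convex loop can violate (\ref{sep}) only if it has narrow parts. We use the projection $P$ away from these parts and a state built from the two eigenfunctions of (\ref{transv}) inside them. The construction involves a large absolute constant $X_0$, fixed in Sec.~\ref{end}. Constants which depend on it are denoted by $C_0$; \emph{all other constants are independent of $X_0$}. The length $L$ is taken large after $X_0$ and $\eta$ have been fixed.

\subsection{The narrow parts}

Place a diameter of $\Gamma$ on the segment $[0,D]\times\{0\}$ and call its endpoints the tips. Then $2D\le L\le6D$. The loop consists of the graphs $y=a(x)$ and $y=-b(x)$, where $a,b:[0,D]\to[0,D]$ are concave and vanish at the endpoints. Put $d=a+b$ and $\tau(x)=x(D-x)/D$. Concavity gives
\begin{equation}\label{conc}
|a(x')-a(x)|+|b(x')-b(x)|\le\frac{d(x)}{\tau(x)}\,|x'-x| .
\end{equation}
Consequently $\ln d$ and $\ln\tau$ are $1$-Lipschitz functions of the variable $\zeta=\ln\frac x{D-x}$, for which $\D\zeta=\D x/\tau$. Define
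$$
I_0=\{x:\ \tau(x)\ge X_0,\ \ d(x)\le\tau(x)^{1/4}\}.
$$

If $I_0$ is empty we put $\tilde\Gamma=\Gamma$. Otherwise let $I_j$ be the set of points whose $\zeta$-distance from $I_0$ is at most $j$, and let
$$
X=\min_{I_0}\tau\in[X_0,L],\qquad d_*=\min_{I_2}d\le X^{1/4}.
$$
On $I_3$ we have $\tau\gtrsim X$ and $d\lesssim\tau^{1/4}$. Hence
\begin{equation}\label{flat}
|a'|+|b'|\lesssim\tau^{-3/4}\ \text{ on }I_3,\qquad\int_{I_3}\tau^{-3/2}\,\D x\lesssim X^{-1/2}.
\end{equation}
Mollifying in $\zeta$, we find smooth functions $\varphi,\chi,\chi_*:\R\to[0,1]$ with the following properties. The function $\varphi$ equals one on $I_0$ and vanishes off $I_1$. Further, $\chi^2+\chi_*^2=1$, with $\chi=0$ on $I_1$ and $\chi_*=0$ off $I_2$. The $j$-th derivatives of all three functions are $\OO(\tau^{-j})$ for $j=1,2$.

Let $\tilde\Gamma$ be the loop obtained by replacing $a$ with $\tilde a=a+\varphi\tau^{1/4}$. The added function has derivative $\OO(\tau^{-3/4})$, supported in $I_1$, so it is $\frac12$-Lipschitz if $X_0$ is large. By (\ref{flat}) the length of the new loop is $\tilde L=L+\OO(X^{-1/2})$. In the rest of this section, all the objects introduced in Secs.~\ref{bs} and \ref{geom}, such as $r,r_0,q,M,\lambda_n,\psi_n$ and $P$, refer to $\tilde\Gamma$ and $\tilde L$. In particular, $k=\pi N/\tilde L$. The circle $\CC$ still has length $L$.

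\begin{lemma}\label{geo}
(i) $\tilde\Gamma$ satisfies (\ref{reg}) with an absolute constant, and $q\lesssim1$. \\[.2em]
(ii) The inequality (\ref{sep}) holds with $A=C_0$. Exceptions can occur only if $I_0\ne\emptyset$ and $X=X_0$, and only for pairs of points within arc distance $C_0$ of the same tip. \\[.2em]
(iii) If $I_0\neq\emptyset$, then $q\gtrsim(1+d_*)^{-1}\gtrsim X^{-1/4}$ and $M\le C_0q$.
\end{lemma}
{\sl Proof:} (i) The first claim holds for $\Gamma$, and the upper graph is changed by a uniformly bi-Lipschitz shear. For $0<u\le2$ let $\Sigma_u$ be the set of $s$ for which the arc $[s,s+u]$ has a point with abscissa in $I_2$. Such arcs lie over $I_3$, so (\ref{bend}) and (\ref{flat}) give
\begin{equation}\label{straight}
\int_{\Sigma_u}(u^2-r^2)\,\D s\lesssim X^{-1/2}.
\end{equation}
The other unit arcs belong to $\Gamma$. For them, by (\ref{bend}), $1-r^2$ is at most the angle through which the tangent turns. The total turning of $\Gamma$ is $2\pi$, so $q\le\int(1-r(s,1)^2)\,\D s\lesssim1$.

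(ii) We first show that on each graph the arc length is comparable to the chord. Let $a$ attain its maximum at $x_*$, where by symmetry $x_*\ge D/2$. For $x\le x_*$ concavity gives $a(x_*)-a(x)\le2(x_*-x)$. So the variation of $a$ over any interval $[x,x']$ is at most $|a(x)-a(x')|+4(x'-x)$. The same argument applies to $b$, and the shear preserves the property.

Now take two points $(x,\tilde a(x))$ and $(x',-b(x'))$ at distance $r$. If $r\ge D/8$, then $|u|\lesssim r$. Otherwise we may assume by symmetry that $x,x'\le\frac34D$. Put $x_0=\min(x,x')$. Both points are within arc distance $C(x_0+r)$ of the left tip, so $|u|\lesssim x_0+r$. Concavity gives $a(x_0)\le4a(x)$ and $b(x_0)\le4b(x')$, and therefore $(\tilde a+b)(x_0)\lesssim r$.

If $\tau(x_0)\ge X_0$, then $(\tilde a+b)(x_0)\ge\tau(x_0)^{1/4}$ by construction, so $x_0\lesssim r^4$. If not, then $x_0<x_1\le2X_0$, where $x_1$ is the smaller root of $\tau=X_0$. When $x_1\notin I_0$ we have $d(x_0)\ge d(x_1)x_0/x_1\ge x_0/(2X_0)$, so $x_0\le C_0r$. When $x_1\in I_0$ we have $X=X_0$, and (\ref{sep}) can fail only for $r<1$. This proves (ii).

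(iii) Let $d_*$ be attained at $x_2\in I_2$, say with $x_2\le D/2$. Then $d\le2d_*$ on $[0,x_2]$. Put $u=A_1(1+d_*)$ with a large absolute constant $A_1$. Since $u\le2A_1X^{1/4}$ and $L\ge x_2\gtrsim X$, the ratios $u/x_2$ and $u/L$ are small if $X_0$ is large. The variations of $\tilde a$ and $b$ over $[0,u]$ are $\OO(d_*+u^{1/4})$, hence at most $u/20$ for a suitable $A_1$. A point of either graph at arc distance $s\le u$ from the left tip is then within $u/10$ of $(s,0)$. It follows that $r\le u/2$ for all arcs of length $u$ whose midpoint is within arc distance $u/8$ of the tip. Therefore
$$
Q(u)=\int(u^2-r^2)\,\D s-\tilde L(u^2-r_0^2)\ge\tfrac3{16}u^3-Cu^4/L\gtrsim u^3 .
$$
As $Q(u)\lesssim u^4q$, we get $q\gtrsim1/u$.

By (\ref{G2}) and Proposition~\ref{chord}, the pairs satisfying (\ref{sep}) contribute at most $C_0(q+\sqrt{q/L})\le C_0q$ to $M$. By (i) the exceptional pairs contribute at most $C_0$. They occur only if $X=X_0$, and then $q\gtrsim X_0^{-1/4}$. \QED \vspace{.5em}

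If $I_0=\emptyset$, the theorem now follows from Propositions~\ref{fat} and \ref{chord}(i), because $k\to0$ as $L\to\infty$. Assume from now on that $I_0\ne\emptyset$. In the next two subsections $N$ is any odd number for which $k$ is small enough, depending on $X_0$ and $\eta$.

\subsection{The state outside the narrow parts}

Regard $\chi$ as a function on $\R^2$ and put $\rho'=\chi P\chi$ and $\theta=\chi^2$. The loops $\Gamma$ and $\tilde\Gamma$ coincide wherever $\chi\ne0$, so $\EE(\rho')$ is the same for both. We evaluate the terms in Lemma~\ref{trial}.

Let $x\in I_2$. By (\ref{conc}), the part of $\tilde\Gamma$ with abscissae within $\ell$ of $x$ lies in two discs of radius $C\ell$. Writing $x(s)$ for the abscissa of $\tilde\Gamma(s)$, we get from Lemma~\ref{geo}(i)
\begin{equation}\label{strip}
\int\e^{-|x-x(s)|/8}\,\D s\lesssim1,\qquad x\in I_2 .
\end{equation}
The same lemma gives $\int g_{1/2}(|z-\tilde\Gamma(s)|)\,\D s\lesssim1$, and hence
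$$
|\psi_n(z)|^2\lesssim L^{-1}\int g_{1/2}(|z-\tilde\Gamma(s)|)\,\D s .
$$
Integrating in $y$ and using (\ref{strip}), we obtain
\begin{equation}\label{ims}
\|\psi_n\nabla\chi\|^2\lesssim L^{-1}\int(\chi')^2\,\D x\lesssim(LX)^{-1}.
\end{equation}

Next we claim that
\begin{equation}\label{theta}
\tilde L\,\theta_n=\int\theta(x(s))\,\D s+\OO(M+X^{-1}).
\end{equation}
With $z_1=\tilde\Gamma(s)$, $z_2=\tilde\Gamma(s')$ and $g=g_{\lambda_n}$ we have
$$
\tilde L\,(\psi_n,\theta\psi_n)=\iiint\cos\xi_n(s-s')\;g(|z-z_1|)\,g(|z-z_2|)\,\theta(z)\,\D z\,\D s\,\D s' .
$$
By symmetry, $\theta(z)$ may be replaced here with $\frac12(\theta(z)+\theta(z_1+z_2-z))$. Put $\ell=|z-z_1|+|z-z_2|$. The last expression differs from $\frac12(\theta(z_1)+\theta(z_2))$ by at most
$$
\ell\int_{|x-x(s)|\le\ell}|\theta''(x)|\,\D x\lesssim\e^{\ell/4}\int|\theta''(x)|\,\e^{-|x-x(s)|/8}\,\D x .
$$
The factor $\e^{\ell/4}$ is absorbed by the decay of $g$. Integrating successively in $s'$, $z$ and $s$, and using (\ref{strip}), we see that the total error is $\lesssim\int|\theta''|\,\D x\lesssim X^{-1}$. What remains is $\iint\theta(x(s))\,(g*g)(r)\cos\xi_nu\,\D s\,\D u$. By (\ref{dom}), replacing $r$ with $r_0$ costs $\OO(M)$, and (\ref{theta}) follows from (\ref{sig}).

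Finally, write $V_\lambda=[g_\lambda(r)-g_\lambda(|u|)]-[g_\lambda(r_0)-g_\lambda(|u|)]$. The first bracket is nonnegative, and by (\ref{G}) it is at least $c(u^2-r^2)$ for $1\le u\le2$. For these $u$, (\ref{straight}) gives
$$
\int\theta(x(s))\,(u^2-r^2)\,\D s\ge Q(u)-CX^{-1/2}.
$$
By (\ref{line}) the second bracket contributes $\OO(1/L)$ to $\beta_n[\theta]$. Replacing the cosine by one costs $\OO(k^2M)$. Hence
$$
\beta_n[\theta]\ge cq-CX^{-1/2}-Ck^2M .
$$
We insert this bound, (\ref{ims}) and (\ref{theta}) into Lemma~\ref{trial}. Using the second equality in (\ref{EC}) and Lemma~\ref{geo}, we arrive at
\begin{gather}
\Big|\Tr\rho'-\frac k\pi\int\chi(x(s))^2\,\D s\Big|\le C_0kq,\label{tr1}\\
\EE(\rho')\le\frac{k^3}{3\pi}\int\chi(x(s))^2\,\D s-ckq+CkX^{-1/2}+C_0k^2q .\label{en1}
\end{gather}

\subsection{The state in the narrow parts}

Let $v_\pm(x,\cdot)$ be the real normalized eigenfunctions of (\ref{transv}) with $a=a(x)$ and $b=b(x)$. They are positive multiples of $\e^{-\kappa_\pm|y-a|}\pm\e^{-\kappa_\pm|y+b|}$. We will use $v_-$ only where $d\ge2$. In these ranges $\kappa_\pm\in[\frac34,2]$ are Lipschitz in $d$ and the normalizing factors are bounded, so
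$$
\|\partial_xv_\pm(x,\cdot)\|\lesssim|a'|+|b'| .
$$
We fill the two channels with the densities
$$
\nu_\pm=\frac k\pi(1\pm\sin\vartheta),\qquad\vartheta=\min\Big\{\frac\pi2,\ \frac{\e^{-d(x)}}{k^2}\Big\}.
$$
For small $k$ we have $\nu_-=0$ wherever $d\le3$. Since $\sqrt{1\pm\sin\vartheta}=\cos\frac\vartheta2\pm\sin\frac\vartheta2$, we also have $|(\sqrt{\nu_\pm})'|\lesssim\sqrt k\,|d'|$.

We use a continuous version of the prescribed-density orbitals of March and Young \cite{MY} and Harriman \cite{Ha}. Let $\Phi_\pm'=\nu_\pm$ and
$$
\Psi_{\pm,\xi}=\chi_*\sqrt{\nu_\pm}\;\e^{i\xi\Phi_\pm}\,v_\pm,\qquad
\rho''=\sum_\pm\int_{-\pi}^\pi(\Psi_{\pm,\xi},\,\cdot\,)\,\Psi_{\pm,\xi}\,\frac{\D\xi}{2\pi}.
$$
Plancherel's theorem in the variable $\Phi_\pm$, followed by Bessel's inequality in $y$, shows that $0\le\rho''\le\chi_*^2$. Clearly
\begin{equation}\label{tr2}
\Tr\rho''=\frac{2k}\pi\int\chi_*^2\,\D x .
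\end{equation}
Since $\D s\ge\D x$ on both graphs of $\Gamma$, and $\partial_xv_\pm$ is orthogonal to $v_\pm$, we have
$$
(\hh+1)[\Psi_{\pm,\xi}]\le\int\Big\{|(\chi_*\sqrt{\nu_\pm})'|^2+\chi_*^2\nu_\pm\big(\xi^2\nu_\pm^2+\|\partial_xv_\pm\|^2+1-\kappa_\pm^2\big)\Big\}\,\D x .
$$
Integrating in $\xi$ and using (\ref{flat}), we obtain
\begin{equation}\label{en2}
\EE(\rho'')\le\frac k\pi\int\chi_*^2\Big(\frac23k^2+J(d)\Big)\,\D x+CkX^{-1/2},
\end{equation}
where
$$
J(d)=2-\kappa_+^2-\kappa_-^2-(\kappa_+^2-\kappa_-^2)\sin\vartheta+2k^2\sin^2\vartheta .
$$
For $\vartheta=\frac\pi2$ this is to be read as $2-2\kappa_+^2+2k^2$. The next estimate is the source of the constant in $N_*$.

\begin{lemma}\label{J}
If $k$ is small enough, depending on $\eta$, then $J(d)\le0$ for $4k^2d\le2-\eta$, and $J(d)\le4d\,\e^{-2d}$ for all $d$.
\end{lemma}
{\sl Proof:} We have $k^2\sin\vartheta\le\e^{-d}$. So by (\ref{kappa}) there is $d_\eta$ such that
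$$
J(d)\le4d\,\e^{-2d}-(2-\tfrac\eta2)\,\e^{-d}\sin\vartheta,\qquad d\ge d_\eta .
$$
Choose $\vartheta_\eta\in(0,1)$ with $\sin\vartheta\ge(1-\frac\eta4)\vartheta$ on $[0,\vartheta_\eta]$. Enlarge $d_\eta$ so that $4d\,\e^{-d}\le\sin\vartheta_\eta$ for $d\ge d_\eta$. For such $d$ we then have $J\le0$ if $\vartheta\ge\vartheta_\eta$, while for $\vartheta\le\vartheta_\eta$
$$
J(d)\le\e^{-2d}\big(4d-(2-\eta)k^{-2}\big).
$$
For $d\le d_\eta$ and small $k$ we have $\vartheta=\frac\pi2$ and $\kappa_+\ge1+\e^{-2d_\eta}$, so that $J<0$. \QED \vspace{.5em}

Consequently, on $I_2$ the function $J$ is bounded above by
$$
\Pi(k):=\sup\Big\{4d\,\e^{-2d}:\ d\ge d_*,\ \ d\ge\frac{2-\eta}{4k^2}\Big\}.
$$

\subsection{Conclusion of the proof}\label{end}

Put $\rho_N=\rho'+\rho''$. Then $0\le\rho_N\le\chi^2+\chi_*^2=1$. By (\ref{flat}),
$$
\int\chi(x(s))^2\,\D s+2\int\chi_*^2\,\D x=\tilde L+\OO(X^{-1/2}).
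$$
By (\ref{EC}) and the bound on $\tilde L-L$, we also have $E_N(\CC)+N=\frac13Nk^2+\OO(kX^{-1/2})$. Thus (\ref{en1}) and (\ref{en2}) give
$$
\EE(\rho_N)\le E_N(\CC)+N-ckq+CkX^{-1/2}+C_0k^2q+N\Pi(k).
$$
Since $q\gtrsim X^{-1/4}$ and $X\ge X_0$, we can now fix the absolute constant $X_0$ so that $CX^{-1/2}\le cq/4$. Taking also (\ref{tr1}) and (\ref{tr2}) into account, we obtain for every odd $N$ with $k$ small enough
\begin{equation}\label{final}
\EE(\rho_N)\le E_N(\CC)+N-ckq+N\Pi(k),\qquad|\Tr\rho_N-N|\le C_0kq .
\end{equation}

Let now $N\le(1-\eta)N_*+1$ be odd. For large $L$ this implies $k^2\le(1-\eta)/\ln L$, so (\ref{final}) applies to both $N$ and $3N$. Suppose that $E_N(\Gamma)\ge E_N(\CC)$, and put $\mu=\epsilon_N(\Gamma)+1$. For $0\le\rho\le1$ we have $\Tr(H_{2,\Gamma}-\epsilon_N)\rho\ge\sum_{j\le N}(\epsilon_j-\epsilon_N)$, that is,
\begin{equation}\label{bath}
E_N(\Gamma)+N+\mu\,(\Tr\rho-N)\le\EE(\rho).
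\end{equation}

We first bound $\mu$. By (\ref{EC}), $N\mu\ge E_N(\Gamma)+N\ge-CNk^2$. For the upper bound take $\rho=\rho_{3N}$. Then $\Tr\rho-N\ge N$, and $\EE(\rho)\lesssim Nk^2$ because $\Pi(3k)\le k^2$ for small $k$. So (\ref{bath}) gives $\mu\lesssim k^2$, and hence $|\mu|\lesssim k^2$.

Now (\ref{bath}) with $\rho=\rho_N$ yields
$$
0\le E_N(\Gamma)-E_N(\CC)\le-kq\,\big(c-C_0k^2-CL(1+d_*)\Pi(k)\big),
$$
where we have used $N\lesssim kL$ and $q\gtrsim(1+d_*)^{-1}$. Every $d$ in the definition of $\Pi(k)$ satisfies
$$
\ln L\le\frac{1-\eta}{k^2}\le\frac{4(1-\eta)}{2-\eta}\,d\le(2-\eta)\,d .
$$
Therefore
$$
L(1+d_*)\Pi(k)\le\sup\big\{4d(1+d)\,\e^{-\eta d}:\ d\ge\tfrac12\ln L\big\},
$$
which tends to zero as $L\to\infty$, uniformly in $\Gamma$ and $N$. As $q>0$, we have a contradiction for large $L$. \QED

\section{Extensions and conclusions}\label{concl}

The logarithm in $N_*$ is due to very elongated loops. Consider the loops, convex or not, whose total absolute curvature is at most $A$ and for which $|u|\le Ar$. This class is invariant under scaling, and in it $q\lesssim A$ by (\ref{bend}). Proposition~\ref{fat}, together with the remark on even $N$ in Sec.~\ref{pos}, shows that in this class the circle is the unique maximizer of $E_N$ for all $N\le c_A\alpha L$. Thus the local theorem of \cite{Ex} extends to a fixed positive proportion of the bound states. By Theorem~\ref{thmE}(b), the global theorem of \cite{EHL} does not.

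The proof of Theorem~\ref{thmZ} gives more than was stated, since each Taylor coefficient of $Z_\Gamma(t)$ in $\alpha$ is minimized by the circle. For repulsive coupling the series alternates, and our argument does not decide whether the inequality persists.

Theorem~\ref{thmZ} holds for all loops, but we have proved Theorem~\ref{thmE}(a) only for convex ones. Convexity ensures that the total curvature is bounded and that at most two pieces of the loop run close to each other. For general loops the range of admissible $N$ cannot be larger, by part (b). Determining it remains an open problem.

\begin{thebibliography}{99}

\bibitem{ACFGH}
A.~Abrams, J.~Cantarella, J.H.G.~Fu, M.~Ghomi, R.~Howard: Circles minimize most knot energies, {\em Topology} {\bf 42} (2003), 381--394.

\bibitem{BFKLR}
J.~Behrndt, R.L.~Frank, C.~K\"uhn, V.~Lotoreichik, J.~Rohleder: Spectral theory for Schr\"odinger operators with $\delta$-interactions supported on curves in $\R^3$, {\em Ann. Henri Poincar\'e} {\bf 18} (2017), 1305--1347.

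\bibitem{BEKS}
J.F.~Brasche, P.~Exner, Yu.A.~Kuperin, P.~\v{S}eba: Schr\"odinger operators with singular interactions, {\em J. Math. Anal. Appl.} {\bf 184} (1994), 112--139.

\bibitem{Ex}
P.~Exner: An isoperimetric problem for leaky loops and related mean-chord inequalities, {\em J. Math. Phys.} {\bf 46} (2005), 062105.

\bibitem{EF}
P.~Exner, M.~Fraas: On geometric perturbations of critical Schr\"odinger operators with a surface interaction, {\em J. Math. Phys.} {\bf 50} (2009), 112101.

\bibitem{EHL}
P.~Exner, E.M.~Harrell, M.~Loss: Inequalities for means of chords, with application to isoperimetric problems, {\em Lett. Math. Phys.} {\bf 75} (2006), 225--233.

\bibitem{EL}
P.~Exner, V.~Lotoreichik: Optimization of the lowest eigenvalue of a soft quantum ring, {\em Lett. Math. Phys.} {\bf 111} (2021), 28.

\bibitem{EY}
P.~Exner, K.~Yoshitomi: Asymptotics of eigenvalues of the Schr\"odinger operator with a strong $\delta$-interaction on a loop, {\em J. Geom. Phys.} {\bf 41} (2002), 344--358.

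\bibitem{Ha}
J.E.~Harriman: Orthonormal orbitals for the representation of an arbitrary density, {\em Phys. Rev. A} {\bf 24} (1981), 680--682.

\bibitem{La}
S.~Larson: Asymptotic shape optimization for Riesz means of the Dirichlet Laplacian over convex domains, {\em J. Spectr. Theory} {\bf 9} (2019), 857--895.

\bibitem{Lo}
V.~Lotoreichik: Spectral isoperimetric inequalities for singular interactions on open arcs, {\em Appl. Anal.} {\bf 98} (2019), 1451--1460.

\bibitem{Lk}
G.~L\"uk\H{o}: On the mean length of the chords of a closed curve, {\em Israel J. Math.} {\bf 4} (1966), 23--32.

\bibitem{Lu}
J.M.~Luttinger: Generalized isoperimetric inequalities, {\em J. Math. Phys.} {\bf 14} (1973), 586--593.

\bibitem{MY}
N.H.~March, W.H.~Young: Variational methods based on the density matrix, {\em Proc. Phys. Soc.} {\bf 72} (1958), 182--192.

\end{thebibliography}

\end{document}
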